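\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\bbS{\mathbb S}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cI{\mathcal I}
\newcommand\cJ{\mathcal J}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\fK{\mathfrak K}
\newcommand\SJ{\mathsf S\mathcal J}
\newcommand\Mel{\mathsf M}
\newcommand\Kc{K_{\mathrm c}}
\newcommand\pa{\partial}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title[Fredholm realizations and Wiener--Hopf operators]
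{Fredholm realizations in the zero calculus\\ and Wiener--Hopf operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Albin and Melrose that the six term
sequence in the smooth K-theory of the zero calculus, for a family of compact
manifolds with boundary, is the topological sequence of the vertical cotangent
bundle. In particular an elliptic symbol is stably the symbol of a Fredholm
family exactly when its Atiyah--Bott obstruction is zero. One Hilbert--Schmidt
estimate gives an explicit description of the closure of the symbol algebra,
and this reduces the theorem to Bott periodicity.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

Let $M\to B$ be a fibration over a closed manifold whose fibre $X$ is a compact
manifold with boundary, of dimension $n\ge1$. Write $Y=\pa M$ and
$T=T^*(M/B)$, and let $T^\circ$ and $T_Y$ be the parts of $T$ over the interior
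and over $Y$. Denote the sphere bundles of $T$, $T_Y$ and $T^*(Y/B)$ by
$\Sigma$, $\Sigma_Y$ and $S$. An elliptic symbol is an invertible section
\[
a\in C^\infty(\Sigma;\hom(E,F)),
\]
where $E$ and $F$ are vector bundles over $M$. It has a class
$[a]\in\Kc^0(T)$, and the restriction $r[a]\in\Kc^0(T_Y)$ is its Atiyah--Bott
obstruction \cite{AB}.

Such a symbol always has quantizations in the zero calculus
$\Psi^0_0(M/B;E,F)$ of Mazzeo and Melrose \cite{MM,Mazzeo}, but possibly none
that is Fredholm on $L^2$. To settle when there is one, Albin and Melrose
\cite{AM} computed the groups $\cK^i_0(M/B)$ of stable homotopy classes of
Fredholm families, and the groups $\cK^i_{-\infty,0}(M/B)$ formed from Fredholm
perturbations of the identity of order $-\infty$. Here $i\in\mathbb Z/2$, and
the definitions are in \S\ref{smooth}. The inclusion of the second class of
operators in the first induces a map $I$, and the principal symbol induces a map
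$\sigma$. In their terminology, the answer is that the zero structure is
\emph{geometric}.

\begin{theorem}[Albin--Melrose; proved in \S\ref{six}]\label{main}
There are natural isomorphisms $q$ and $\theta$ making the following diagram
commute. The upper row is the exact sequence of the pair $(T,T_Y)$, and the lower
row is the exact symbol sequence of the zero calculus, with connecting map
$\beta$.
\[
\xymatrix@C=18pt{
\Kc^{i+1}(T_Y)\ar[r]^{\pa}\ar[d]^{\theta}&
\Kc^i(T^\circ)\ar[r]\ar[d]^{q}&
\Kc^i(T)\ar[r]^{r}\ar@{=}[d]&
\Kc^i(T_Y)\ar[d]^{\theta}\\
\cK^i_{-\infty,0}(M/B)\ar[r]^-{I}&
\cK^i_0(M/B)\ar[r]^-{\sigma}&
\Kc^i(T)\ar[r]^-{\beta}&
\cK^{i+1}_{-\infty,0}(M/B)}
\]
Since $T_Y=\RR\oplus T^*(Y/B)$, this gives
$\cK^i_{-\infty,0}(M/B)\cong\Kc^i(T^*(Y/B))$.
\end{theorem}

\begin{proposition}[Albin--Melrose; proved in \S\ref{real}]\label{answer}
If $A\in\Psi^0_0(M/B;E,F)$ has elliptic symbol $a$, the following are
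equivalent.
\begin{enumerate}
\item For some $N$, $a\oplus\Id_{\CC^N}$ is the symbol of a Fredholm family in
the zero calculus.
\item $r[a]=0$.
\item For some $N$, the restriction of $a\oplus\Id_{\CC^N}$ to $\Sigma_Y$ has a
smooth invertible extension to the ball bundle $\overline{T_Y}$.
\item For some $N$ and some zero operator $R$ of order $-\infty$, the family
$(A\oplus\Id_{\CC^N})+R$ is Fredholm.
\end{enumerate}
\end{proposition}

Two conventions differ from the letter of \cite{AM}. The stabilization in (1) is
written out, and the loops defining the odd group are allowed to close up by a
bundle automorphism. The second change has no effect for a single connected
manifold with non-empty boundary. Examples in \S\ref{conv} show that the
statements are false for families without these conventions. The group of
strictly closed loops is also computed there.

The proof rests on one observation. In suitable coordinates on the front face,
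the reduced normal operator is the operator on the half-line with symbol
$p(x\xi,x\eta)$, where $p$ is a classical symbol. Up to a square integrable
error, this function is $p(x\xi,0)$ for $x\le1$ and the principal symbol
$\sigma(\xi,\eta)$ for $x>1$. So a normal operator with vanishing indicial family
is a Wiener--Hopf operator plus a compact one. By Bott periodicity these
operators contribute nothing to K-theory, and both results follow from this by
exact sequences.

We now compare this with earlier work. The proof in \cite{AM} studies the range
of the reduced normal operator in a mixed b and cusp calculus. It transfers a
contractibility theorem of Melrose and Rochon \cite{MR0} from the cusp calculus
to the b-calculus by a logarithmic blow-up, and then gives a separate
deformation argument for each of the two isomorphisms. The sequel \cite{AM2}
relies on that proof. Debord and Skandalis \cite{DS} obtain the counterpart of
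$q$ for a much larger class of calculi, using blow-up groupoids, deformation to
the normal cone and Connes--Thom elements in KK-theory. None of these tools is
used here. We need only the defining properties and the Fredholm criterion of
the zero calculus, Bott periodicity, and the description of relative K-groups by
mapping cones.

Several ideas are borrowed. The closest antecedent is the work of Melo, Nest and
Schrohe \cite{MNS} and of Melo, Schick and Schrohe \cite{MSS,MSS2} on Boutet de
Monvel's algebra. We follow their plan, which is to show that functions on the
boundary carry all the K-theory of the boundary symbols and then to pass to
mapping cones. Savin \cite{Savin} also classifies elliptic operators by mapping
cones. The link between Wiener--Hopf operators and periodicity goes back to
Atiyah \cite{Atiyah}, and the joint use of Mellin and Wiener--Hopf operators on
the half-line is classical \cite{Eskin}. For a single manifold, the
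$C^*$-algebras of the zero calculus were described by Lauter \cite{Lauter}, by
way of the b and cusp calculus, and their K-theory was computed by Ditsche
\cite{Ditsche}. The contribution of this note is the elementary derivation in
\S\ref{ops} of the symbol algebra, in a form to which the plan of
\cite{MNS,MSS} applies directly, for families and in both parities.

The symbol algebra is determined in \S\ref{ops}. In \S\ref{kth} the smooth
K-groups are expressed in terms of it, and the K-theory of its boundary part is
computed. Theorem~\ref{main} is deduced in \S\ref{six}, together with its
scattering analogue. The last section contains the proof of
Proposition~\ref{answer} and the two examples.

\section{Operators}\label{ops}

\subsection{Zero calculus}

In this section the operators are scalar, and $\Psi^k=\Psi^k_0(M/B)$. Fix a
fibre metric and a fibrewise collar, with boundary defining function $x$.
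Multiplication by $x$ identifies the zero cotangent bundle with $T$. Covectors
over $y\in Y$ are written $(\xi,\eta)\in\RR\oplus T^*_y(Y/B)$. We define $L^2$ by
a smooth positive fibre density. Weighting the density by a power of $x$ gives an
equivalent problem, since conjugation by $x^c$ preserves $\Psi^k$ and the
principal symbol.

Let $H=L^2(\RR_+,dx)$, and let $\fK\subset\cB(H)$ be the compact operators. For a
function $f(x,\xi)$ set
\[
\Op(f)u(x)=\frac1{2\pi}\int e^{ix\xi}f(x,\xi)\hat u(\xi)\,d\xi,
\qquad x>0,\quad u\in C_c^\infty(\RR_+).
\]
By Plancherel's theorem, the Hilbert--Schmidt norm satisfies
\begin{equation}\label{HS}
\|\Op(f)\|_{\mathrm{HS}}\le\|f\|_{L^2(\RR_+\times\RR)}.
\end{equation}
If $f$ depends only on $\xi$, then $\Op(f)$ is the Wiener--Hopf operator $W(f)$.
Let $\Mel(f)$ be the Mellin operator, that is, the Fourier multiplier $f(D)$ on
$L^2(\RR)$ carried to $H$ by the unitary map $w\mapsto x^{-1/2}w(\log x)$. Both
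$W(f)$ and $\Mel(f)$ have norm at most $\sup|f|$.

In fibre coordinates $z=(x,y)$ near the boundary, the kernel of $A\in\Psi^0$ is
\[
x^{-n}\,k\Big(z,\frac{z-z'}{x}\Big)\,dz'.
\]
Setting $x=0$ in the first argument of $k$ gives the restriction to the front
face, $k_y(s,v)$, where $(s,v)\in\RR\oplus T_y(Y/B)$ and $s=1-x'/x<1$. It
vanishes to infinite order at $s=1$ and at infinity, and we extend it by zero to
$s\ge1$. Let $\tilde k_y(s,\eta)$ be its Fourier transform in $v$, and
$p_y(\xi,\eta)$ its Fourier transform in $(s,v)$. The normal operator of $A$ has
kernel $x^{-n}k_y((z-z')/x)$ on a half-space. The tangential Fourier transform
turns it into the family
\begin{equation}\label{normal}
N(y,\eta)=\Op\big(p_y(x\xi,x\eta)\big),\quad\text{with kernel}\quad
\frac1x\,\tilde k_y\Big(1-\frac{x'}x,\,x\eta\Big).
\end{equation}

We use the following standard facts \cite{Mazzeo,Lauter}.
\begin{itemize}
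\item[(Z1)] The function $p_y$ is a classical symbol of order $0$, smooth in $y$,
with leading term $\sigma(A)$. Every smooth function on $\Sigma$ is the symbol of
an element of $\Psi^0$. Every smooth family of Schwartz functions supported in
$s\le1$ is the family $k_y$ of an element of $\Psi^{-\infty}$.
\item[(Z2)] $\Psi^0$ is a $*$-algebra with $*$-ideal $\Psi^{-\infty}$. The maps
$\sigma$ and $A\mapsto N(y,\eta)\in\cB(H)$ are $*$-homomorphisms.
\item[(Z3)] A family of order $0$, acting between any two bundles, is Fredholm on
each fibre if and only if its symbol and all the $N(y,\eta)$ are invertible.
\end{itemize}
For $n\ge2$ the condition at $\eta=0$ in (Z3) follows from the others and is
usually omitted. For $n=1$, (Z3) is the Fredholm criterion of the b-calculus
\cite{APS}.

\subsection{Reduced normal operator}

For $t>0$, a dilation of $\RR_+$ makes $N(y,t\eta)$ unitarily equivalent to
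$N(y,\eta)$. It therefore suffices to consider $\eta=0$ and $|\eta|=1$.

For $\eta=0$, substitute $u(x)=x^{-1/2}w(\log x)$ and $x'=xe^{-\tau}$ in
\eqref{normal}. Then $N(y,0)$ becomes convolution with
\begin{equation}\label{ind}
e^{-\tau/2}\,\tilde k_y(1-e^{-\tau},0).
\end{equation}
This distribution is Schwartz away from $\tau=0$, where it has the same leading
singularity as $\tilde k_y(\tau,0)$. Its Fourier transform $\mu_y$, the indicial
family, is thus a classical symbol of order $0$, smooth in $y$. So
$N(y,0)=\Mel(\mu_y)$ with $\mu\in C(Y\times[-\infty,\infty])$, and
\begin{equation}\label{match}
\mu_y(\pm\infty)=\sigma(y;\pm1,0).
\end{equation}

For $\omega=(y,\eta)\in S$, put $N_\omega=N(y,\eta)$ and
$\sigma_\omega(\xi)=\sigma(y;\xi,\eta)$, with $\sigma$ extended to be homogeneous
of degree $0$. Let $\chi$ be the characteristic function of $(0,1]$.

\begin{lemma}\label{est}
The map $\omega\mapsto N_\omega$ is norm continuous, and
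\begin{equation}\label{split}
N_\omega-\chi\,\Mel(\mu_y)-(1-\chi)\,W(\sigma_\omega)\in\fK
\quad\text{for all }\omega=(y,\eta)\in S.
\end{equation}
\end{lemma}

\begin{proof}
The operator in \eqref{split} is $\Op(f_\omega)$, where
\[
f_\omega(x,\xi)=
\begin{cases}
p_y(x\xi,x\eta)-p_y(x\xi,0),&x\le1,\\
p_y(x\xi,x\eta)-\sigma(y;x\xi,x\eta),&x>1.
\end{cases}
\]
Both $\pa_\eta p_y$ and, outside the unit ball, $p_y-\sigma$ have order $-1$.
Hence $|f_\omega|\le Cx/(1+x|\xi|)\le C/(1+|\xi|)$ for $x\le1$, and
$|f_\omega|\le C/(x\sqrt{1+\xi^2})$ for $x>1$. In both cases
\[
|f_\omega(x,\xi)|\le\frac{C'}{(1+x)(1+|\xi|)},
\]
uniformly in $\omega$. By \eqref{HS} and dominated convergence, $\Op(f_\omega)$
is a continuous family of Hilbert--Schmidt operators. The families
$\Mel(\mu_y)$ and $W(\sigma_\omega)$ are norm continuous because $\mu_y$ and
$\sigma_\omega$ vary continuously in $C([-\infty,\infty])$.
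\end{proof}

\subsection{Symbol algebra}

The principal symbol and the normal operator are together equivalent to the joint
symbol
\[
j(A)=(\sigma,\mu,N)\in
C(\Sigma)\oplus C(Y\times[-\infty,\infty])\oplus C(S;\cB(H)).
\]
Let $\cA$ and $\cJ$ be the closures of $j(\Psi^0)$ and $j(\Psi^{-\infty})$ in this
direct sum. By (Z2) they are $C^*$-algebras. Multiplication operators give an
inclusion $C(M)\subset\cA$.

\begin{proposition}\label{algebra}
The algebra $\cA$ consists of all triples satisfying \eqref{match} and
\eqref{split}. The map $\sigma:\cA\to C(\Sigma)$ is onto, with kernel $\cJ$.
\end{proposition}

\begin{proof}
These triples form a closed subspace $\cE$, which contains $\cA$ by
Lemma~\ref{est}. Let $\cE_0\supset\cJ$ be the part of $\cE$ where $\sigma=0$. We
make two choices of $k_y$ in (Z1).

First, for $h\in C_c^\infty(S\times\RR_+\times\RR_+)$ take
\[
\tilde k_y(s,t\eta)=t\,h\big(y,\eta,t,t(1-s)\big),\qquad|\eta|=1,\quad t>0.
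\]
This is smooth, with compact support in $\{s<1,\ t>0\}$. By \eqref{normal}, it
gives $\mu=0$, and $N_\omega$ has kernel $h(\omega,x,x')$. So $\cJ$ contains
$C(S;\fK)$, which is the kernel of $\mu$ on $\cE_0$.

Second, for $g\in C_c^\infty(Y\times\RR)$ take
$\tilde k_y(1-e^{-\tau},\eta)=e^{\tau/2}g(y,\tau)e^{-|\eta|^2}$. By \eqref{ind},
$\mu$ is the Fourier transform of $g$ in $\tau$. A homomorphism of
$C^*$-algebras has closed range, so $\mu(\cJ)=C_0(Y\times\RR)$. By
\eqref{match}, this contains $\mu(\cE_0)$.

It follows that $\cJ=\cE_0$. Also $\sigma(\cA)$ is closed and contains
$C^\infty(\Sigma)$, so it equals $C(\Sigma)$. Hence $\cA=\cE$.
\end{proof}

Let $\cA_Y$ be the $C^*$-algebra obtained from $\cA$ by restricting $\sigma$ to
$\Sigma_Y$. It consists of all triples with $\sigma\in C(\Sigma_Y)$ which satisfy
\eqref{match} and \eqref{split}, and it contains $C(Y)$.
Proposition~\ref{algebra} gives exact sequences
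\begin{equation}\label{seqs}
\begin{gathered}
0\to C_0(\Sigma\setminus\Sigma_Y)\to\cA\to\cA_Y\to0,\\
0\to\cJ\to\cA_Y\to C(\Sigma_Y)\to0.
\end{gathered}
\end{equation}

\section{K-theory}\label{kth}

\subsection{Smooth K-theory}\label{smooth}

As in \cite{AM,MR}, the group $\cK^0_0(M/B)$ consists of the joint symbols of
Fredholm families in $\Psi^0_0(M/B;E,F)$, for all $E$ and $F$, modulo three
relations: bundle isomorphism, smooth homotopy through Fredholm families, and
direct sum with the identity of a bundle. The group $\cK^1_0(M/B)$ is defined by
the same relations from smooth paths $A_t$, $0\le t\le1$, of Fredholm families
on one bundle, where $A_0=\Id$ and $A_1$ is a bundle automorphism.

The groups $\cK^i_{-\infty,0}(M/B)$ are obtained by using only families of the form
$\Id+R$ with $R$ of order $-\infty$. In that case the paths are closed loops.

\subsection{$C^*$ K-theory}

Let $Z$ be compact and let $C(Z)\subset\cD$ be a unital inclusion of
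$C^*$-algebras. If the bundles $E$ and $F$ over $Z$ are the ranges of
$m\times m$ projections $e$ and $f$, put $\cD(E,F)=fM_m(\cD)e$. Define groups
$\Ell^i(\cD)$ as in \S\ref{smooth}, using invertible elements of $\cD(E,F)$ and
continuous paths and homotopies. The mapping cone of the inclusion is
\[
\Con(\cD)=\{g\in C_0([0,\infty);\cD):g(0)\in C(Z)\}.
\]
For any such inclusion, the difference construction gives isomorphisms
\begin{equation}\label{diff}
\Ell^i(\cD)\cong K_i(\Con(\cD)),
\end{equation}
natural in the pair $C(Z)\subset\cD$. See \cite[\S3.1]{Savin}, or part (iv) of
the main theorem of \cite{Has}, where the invertibles are replaced by their
unitary parts. Below, $Z$ is $M$ or $Y$.

Polar coordinates give $\Con(C(\Sigma))=C_0(T)$ and
$\Con(C(\Sigma_Y))=C_0(T_Y)$. In these cases \eqref{diff} assigns to a symbol its
usual K-class. Write $\SJ=C_0((0,\infty);\cJ)$.

\begin{lemma}\label{cones}
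There are isomorphisms
\[
\cK^i_0(M/B)\cong K_i(\Con(\cA)),\qquad
\cK^i_{-\infty,0}(M/B)\cong K_i(\SJ),
\]
under which $I$ and $\sigma$ are induced by $\SJ\to\Con(\cA)\to C_0(T)$.
\end{lemma}

\begin{proof}
A unital $C^*$-subalgebra is closed under inversion. So by (Z3), a family $A$ is
Fredholm exactly when $j(A)$ has an inverse in $\cA(F,E)$. The joint symbols form
a dense linear subspace of $\cA(E,F)$, and the invertible elements form an open
set. Using a partition of unity in the parameters, we can therefore approximate
any invertible element, path or homotopy by a smooth one with the same end
conditions. Two close approximations are joined by a line segment. Bundles and
their isomorphisms can be smoothed as well. Thus $\cK^i_0(M/B)=\Ell^i(\cA)$. In
the same way, $\cK^i_{-\infty,0}(M/B)$ may be computed from the invertible
elements of $\Id+\cJ(E,E)$.

Let $\cA'=C(M)+\cJ$. The symbol of an invertible $\alpha\in\cA'(E,F)$ is a bundle
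isomorphism, and $\alpha\mapsto\sigma(\alpha)^{-1}\alpha$ is a retraction onto the
invertible elements of $\Id+\cJ(E,E)$. It respects the three relations. It also
preserves classes in $\Ell^i(\cA')$; for paths, use the homotopy
$\sigma(\alpha_{st})^{-1}\alpha_t$, $0\le s\le1$. So
$\cK^i_{-\infty,0}(M/B)=\Ell^i(\cA')$. The quotient
$\Con(\cA')/\SJ=C_0(M\times[0,\infty))$ is contractible, so
$K_i(\Con(\cA'))=K_i(\SJ)$. Now apply \eqref{diff} to $\cA'\to\cA\to C(\Sigma)$.
\end{proof}

\subsection{Boundary algebra}

Let $b(\xi)=(\xi+i)/(\xi-i)$, which winds once around the unit circle. We use
Bott periodicity in the following form \cite{Atiyah}: for compact $Z$, the map
$[e]\mapsto[be+1-e]$ is an isomorphism from $K^0(Z)$ to $K_1(C_0(Z\times\RR))$.

\begin{proposition}\label{key}
The inclusion $C(Y)\subset\cA_Y$ induces isomorphisms in K-theory. Equivalently,
$K_*(\Con(\cA_Y))=0$.
\end{proposition}

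\begin{proof}
The map $\mu:\cA_Y\to C(Y\times[-\infty,\infty])$ is onto, since for any $\mu$
one can choose $\sigma$ satisfying \eqref{match} and then $N$ satisfying
\eqref{split}. Its restriction to $C(Y)$ is a homotopy equivalence. So it suffices
to show that $\cI=\ker\mu$ has trivial K-theory.

If $\mu=0$, then \eqref{match} says that $\sigma$ vanishes at the two conormal
directions. Their complement in $\Sigma_Y$ is $S\times\RR$, with coordinates
$(\omega,\xi)$, so $\sigma\in C_0(S\times\RR)$. For $f\in C_0(\RR)$ the operator
$\chi W(f)$ is compact, by \eqref{HS} and the density of $C_c(\RR)$. Thus
\eqref{split} says that $N_\omega-W(\sigma_\omega)\in\fK$, and
\begin{equation}\label{WH}
0\to C(S;\fK)\to\cI\to C_0(S\times\RR)\to0
\end{equation}
is the Wiener--Hopf extension with parameters in $S$.

Since $b=1-2/(1+i\xi)$, the operator $U=W(b)$ is
\[
Uu(x)=u(x)-2\int_0^xe^{x'-x}u(x')\,dx'.
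\]
The unitary operator $b(D)$ on $L^2(\RR)$ maps $H$ into itself, so $U$ is an
isometry. The equation $U^*u=0$ reads $u=2\int_x^\infty e^{x-x'}u(x')\,dx'$.
Differentiation gives $u'=-u$, and $e^{-x}$ is indeed a solution. So $P=1-UU^*$
has rank one.

For a projection $e$ over $S$, the unitary $be+1-e$ lifts in \eqref{WH} to the
isometry $Ue+1-e$, whose index is $-[e\otimes P]$. The index map of \eqref{WH} is
therefore minus the inverse of the Bott map, and so is an isomorphism. The same
argument applies with $S\times\bbS^1$ in place of $S$. The index map for
$S\times\bbS^1$ has as a direct summand the index map of the suspension of
\eqref{WH}, which is the other connecting map of \eqref{WH}. Both connecting maps
are thus isomorphisms, and $K_*(\cI)=0$.
\end{proof}

\section{Six term exact sequence}\label{six}

\begin{proof}[Proof of Theorem~\ref{main}]
Taking mapping cones in Proposition~\ref{algebra} and \eqref{seqs} gives a
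commutative diagram in which the two lower rows and the two right-hand columns
are short exact sequences:
\begin{equation}\label{square}
\vcenter{\xymatrix@R=16pt{
&\SJ\ar@{=}[r]\ar[d]&\SJ\ar[d]\\
C_0(T^\circ)\ar[r]\ar@{=}[d]&\Con(\cA)\ar[r]\ar[d]&\Con(\cA_Y)\ar[d]\\
C_0(T^\circ)\ar[r]&C_0(T)\ar[r]&C_0(T_Y).}}
\end{equation}
The bottom row gives the sequence of the pair $(T,T_Y)$. By Lemma~\ref{cones},
the middle column gives the symbol sequence; as a sign convention, we let $\beta$
be minus its connecting map.

Let $q$ be induced by the inclusion in the middle row, and let $\theta$ be minus
the connecting map of the right column. Both are isomorphisms, because
$K_*(\Con(\cA_Y))=0$. By commutativity, $\sigma q$ is the map
$\Kc^i(T^\circ)\to\Kc^i(T)$. By naturality of connecting maps, $\beta=\theta r$.

Finally, $C_0(T^\circ)\oplus\SJ$ is an ideal in $\Con(\cA)$ with quotient
$C_0(T_Y)$. Dividing by either summand shows that the connecting map of this
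extension is $(\pa,-\theta)$. Exactness then gives $q\pa-I\theta=0$.
\end{proof}

\begin{corollary}
Every class in $\cK^i_0(M/B)$ is represented by families which are bundle
isomorphisms near $Y$, and $q^{-1}$ takes these to their symbol class in
$\Kc^i(T^\circ)$. The analytic index on $\cK^0_0(M/B)$ is the Atiyah--Singer index
of this class on the fibrewise double of $M$.
\end{corollary}

\begin{proof}
Consider sums of a multiplication operator and a family whose kernel is compactly
supported in the interior. The closure $\cA''\subset\cA$ of their joint symbols is
the algebra of continuous functions on $\Sigma$ which are constant on each fibre
of $\Sigma_Y\to Y$. Its cone contains $C_0(T^\circ)$, with contractible quotient
$C_0(Y\times[0,\infty))$. So $\Ell^i(\cA'')=\Kc^i(T^\circ)$ by the usual symbol
class, and $q$ is induced by $\cA''\subset\cA$. For an elliptic family of this
kind, identify $E$ with $F$ near $Y$ by the given isomorphism. The family then
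extends by the identity to the double, with the same index.
\end{proof}

The scattering structure is also geometric, as Melrose and Rochon showed
\cite{MR}, and the same proof applies to it. There the joint symbol is a function
on $\Sigma\cup\overline{T_Y}$, invertible exactly for Fredholm families
\cite{Scat}. So $\cA=C(\Sigma\cup\overline{T_Y})$, $\cJ=C_0(T_Y)$ and
$\cA_Y=C(\overline{T_Y})$. Proposition~\ref{key} holds because a ball bundle
retracts onto its base.

\section{Atiyah--Bott obstruction}

\subsection{Fredholm realizations}\label{real}

\begin{proof}[Proof of Proposition~\ref{answer}]
It is clear that (4) implies (1). By \eqref{square}, the map $r\sigma$ factors
through $K_0(\Con(\cA_Y))=0$, so (1) implies (2).

Consider the property of an invertible symbol over $\Sigma_Y$ that, after some
$\Id_{\CC^N}$ is added, it has a continuous invertible extension to
$\overline{T_Y}$. The identity has this property. Each of the three relations
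defining $\Ell^0(C(\Sigma_Y))=\Kc^0(T_Y)$ preserves it in both directions, since
a homotopy can be inserted in a collar of $\Sigma_Y$ and every bundle has a
complement. If the symbol is smooth, the extension can be made smooth by
approximation. So (2) implies (3).

Assume (3), and replace $A$ by $A\oplus\Id_{\CC^N}$. Let $g:E|_Y\to F|_Y$ be the
value of the extension on the zero section. Then $g^{-1}a|_{\Sigma_Y}$ is
homotopic to the identity through invertibles, so it is a product of
exponentials. Lifting the exponents to $\cA_Y(E,E)$ gives an invertible
$\alpha\in\cA_Y(E,F)$ with symbol $a|_{\Sigma_Y}$. By \eqref{seqs}, $\alpha$
differs from the image of $j(A)$ by an element of $\cJ(E,F)$. Choose $R$ of order
$-\infty$ with $j(R)$ close to this element. Then $A+R$ is elliptic and has
invertible image in $\cA_Y(E,F)$, so it is Fredholm by (Z3). This is (4).
\end{proof}

\subsection{Stabilization and loops}\label{conv}

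We end by justifying the two conventions mentioned in the introduction. Nothing
above depends on this subsection.

Stabilization cannot be dropped from Proposition~\ref{answer}(1). Take
$M=\bbS^4\times[0,1]$ over $B=\bbS^4$, with $E=F=\CC^2$. Let $a$ be the identity
on one component of $\Sigma$, and a generator of $\pi_4(U(2))=\mathbb Z/2$ on the
other. Since $\pi_4(U(3))=0$, condition (3) holds. But $a$ itself has no Fredholm
realization, since by \eqref{match} an invertible indicial family would be a
null-homotopy of the generator.

In \cite{AM} the odd group is written in terms of paths with $A_0=A_1=\Id$, taken
also modulo loops of bundle automorphisms. Call the resulting group $\cL$. By the
approximation argument of Lemma~\ref{cones}, it is the cokernel of
$\pi_1\GL_\infty(C(M))\to\pi_1\GL_\infty(\cA)$. The exact sequence of the mapping
cone identifies this cokernel with the kernel of $K_1(\Con(\cA))\to K^1(M)$. So
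Theorem~\ref{main} gives
\[
\cL\cong\ker\big(\Kc^1(T^\circ)\to\Kc^1(T)\to K^1(M)\big),
\]
where the last map is restriction to the zero section. If $T$ has a nowhere
vanishing section, the zero section can be pushed to infinity, so this map
vanishes and $\cL=\cK^1_0(M/B)$. This is the case for a single connected manifold
with non-empty boundary.

In general $\cL$ is too small. Let $M$ be the disc bundle of the Hopf line bundle
$L$, pulled back to $B=\mathbb{CP}^2\times\bbS^1$. Then $T^\circ$ is the total
space of $L\oplus L$, whose Thom class restricts on $B$ to a unit times
$(1-L)^2\ne0$. The product of the Thom class with a generator of $K^1(\bbS^1)$
therefore maps to a class in $\Kc^1(T)$ which is killed by $r$ but is non-zero on
the zero section. This class is not the symbol of an element of $\cL$, so the
symbol sequence would not be exact with $\cL$ as the odd group.

\end{document}
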